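# A sieve proof of the Morgan–Paterson theorem on 2-Selmer groups after quadratic extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix an elliptic curve $E/\mathbb Q$ whose $2$-torsion is rational, and a quadratic field $K$. Morgan and Paterson showed that, for almost all squarefree $d$, the group $\mathrm{Sel}^2(E_d/K)$ has trivial Galois action and dimension given by a local formula. They deduced an Erdős–Kac law for this dimension. We give a short proof in which one upper bound sieve replaces their analysis of sums of Jacobi symbols. The proof also lowers the bound for the number of exceptional $|d|\le X$ from $O(X(\log X)^{-0.0394})$ to $O(X(\log X)^{-1/4})$, with an effective constant.

## 1. Introduction

Fix an elliptic curve $E/\mathbb Q$ all of whose $2$-torsion points are rational, and a quadratic field $K$ with Galois group $G$. For a squarefree integer $d$ of either sign, let $E_d$ be the corresponding quadratic twist. Morgan and Paterson [MP22] determined the typical behaviour of $\mathrm{Sel}^2(E_d/K)$. Our purpose is to give a simpler proof of their main theorems.

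### 1.1. The Erdős–Kac law

The first of these is [MP22, Theorem 1.1].

**Theorem 1.1** (Corollary 6.3). *Let $z\in\mathbb R$. As $X\to\infty$, the proportion of squarefree $d$ with $3\le |d|\le X$ and*
$$\frac{\dim \mathrm{Sel}^2(E_d/K)-\log\log|d|}{\sqrt{2\log\log|d|}}\le z$$
*tends to $\Phi(z)=\frac1{\sqrt{2\pi}}\int_{-\infty}^z e^{-t^2/2}\,dt$.*

### 1.2. The structure for almost all twists

Behind Theorem 1.1 lies an exact formula.

**Notation 1.2.** Choose a place $w$ of $K$ above each place $v$ of $\mathbb Q$, and let $\mathrm{Nm}\colon E_d(K_w)\to E_d(\mathbb Q_v)$ be the norm map. Put
$$i_v(d)=\dim E_d(\mathbb Q_v)/\mathrm{Nm}\,E_d(K_w),\qquad g(d)=\sum_v i_v(d).$$

**Theorem 1.3** (Corollary 6.2). *For all but $O(X(\log X)^{-1/4})$ squarefree $d$ with $|d|\le X$, the group $G$ acts trivially on $\mathrm{Sel}^2(E_d/K)$ and*
$$\dim \mathrm{Sel}^2(E_d/K)=g(d)-2.$$

This is [MP22, Theorem 1.3] with a smaller exceptional set. The exponent obtained in [MP22, Theorem 8.2] is $0.0394$.

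### 1.3. Earlier work

By ideas of Kramer [Kra81], Theorem 1.3 reduces to showing that an auxiliary group $\mathrm{Sel}_{\mathscr C_d}$ is almost always trivial. This vanishing is the hard part of [MP22]. It is proved there by the method of Heath-Brown [HB93] and Fouvry–Klüners [FK07]. A weighted first moment is expanded as a sum of Jacobi symbols in eight variables. Its various ranges are then treated using Shiu's theorem, a Hardy–Ramanujan bound, the large sieve for real characters, the Siegel–Walfisz theorem, and a case analysis of unlinked indices.

Koymans–Morgan–Smit [KMS21] prove an analogue for class groups by the same method. Far more general families are studied by Smith [Smi22] and Koymans–Smith [KS26]. The latter work uses a sieve to set aside the largest primes, but both go on to estimate character sums. Paterson [Pat24] averages the auxiliary group over all elliptic curves, using binary quartic forms.

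### 1.4. Overview of the proofs

We keep the algebraic reduction of [Kra81] and [MP22, §4], and reprove the part we need. What is new is the proof of the vanishing, which uses none of the analytic tools just listed.

As in [HB93], an element of $\mathrm{Sel}_{\mathscr C_d}$ gives a factorisation $d=b_0n_0n_1n_2n_3$ with $b_0$ bounded. We read the Selmer condition at $p$ as a congruence condition modulo $p$ on the vector $(n_0,n_1,n_2,n_3)$, and we sieve. When the $n_i$ have comparable size this saves a factor $(\log X)^{27/8}$, while there are only $O((\log X)^3)$ dyadic boxes of each volume. In a box with unequal sides, we sieve by each prime only those variables which are long compared with it. The analytic inputs are Mertens' estimates, Poisson summation, and one textbook inequality for $L'/L$.

The ingredients of the sieve are classical. Sieving by local solubility goes back to Serre [Ser90], and large sieves in unequal boxes are used for such problems by Wilson [Wil24] and Sofos [Sof26]. Our weights are Selberg's [Sel47]. Multiplying sieves attached to disjoint ranges of primes is the idea of the Brun–Hooley sieve [FH00]. Majorants with compactly supported Fourier transform are familiar from the large sieve [Mon78].

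### 1.5. Layout of the paper

In §2 and §3 we fix notation and recall standard duality theorems. In §4 we give the algebraic reduction, and in §5 we find the distribution of $g(d)$. In §6 we state the vanishing theorem and deduce Theorems 1.1 and 1.3. The vanishing theorem is proved in §7 and §8.

## 2. Notation and conventions

### 2.1. The curve and the field

Write $K=\mathbb Q(\sqrt\theta)$ with $\theta$ squarefree, and choose $a_1,a_2,a_3\in\mathbb Z$ such that
$$E_d\colon y^2=(x-da_1)(x-da_2)(x-da_3).$$
The $2$-torsion points are $P_0=O$ and $P_i=(da_i,0)$ for $i=1,2,3$. Let $N$ be the product of the primes dividing $2\theta\prod_{i<j}(a_i-a_j)$.

The letter $p$ denotes a prime and $d$ a squarefree integer. Dimensions are over $\mathbb F_2$. Implied constants are effective and depend at most on the $a_i$ and $\theta$. The words *split* and *inert* refer to $K$. By Mertens' theorem in arithmetic progressions, for $y\ge2$,
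$$\sum_{\substack{p\le y\\ p\text{ split}}}\frac1p=\frac12\log\log y+O(1),\qquad \sum_{\substack{p\le y\\ p\text{ inert}}}\frac1p=\frac12\log\log y+O(1).\tag{2.1}$$

### 2.2. The Kummer image

For a field $F\supseteq\mathbb Q$, complete $2$-descent [Sil09, Proposition X.1.4] identifies $H^1(F,E_d[2])$ with
$$V(F)=\{(x_1,x_2,x_3)\in (F^\times/F^{\times2})^3 : x_1x_2x_3=1\}.$$
Let $\mathscr S_d(F)$ be the image of the Kummer map $\delta\colon E_d(F)/2E_d(F)\hookrightarrow V(F)$. For distinct $i,j\in\{1,2,3\}$, the $j$-th coordinate of $\delta(P_i)$ is
$$\delta(P_i)_j=d(a_i-a_j).\tag{2.2}$$
Restriction, corestriction and the Galois action are given coordinatewise by inclusion, norm and conjugation. We have $\mathrm{cor}\circ\delta=\delta\circ\mathrm{Nm}$.

## 3. Selmer structures

### 3.1. Local duality

Let $F$ be a completion of $\mathbb Q$ or $K$. We use the following standard facts; see [NSW08, §§7.1–7.2] and [Mil06, §I.3].

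- **(L1)** The Tate pairing on $V(F)$ is non-degenerate, and $\mathscr S_d(F)^\perp=\mathscr S_d(F)$.
- **(L2)** Restriction and corestriction for $K_w/\mathbb Q_v$ are adjoint under the Tate pairings.
- **(L3)** If $F$ has odd residue characteristic then $\#\mathscr S_d(F)=4$. If also $E_d$ has good reduction, then $\mathscr S_d(F)$ consists of the unramified classes, that is, the triples of units.

### 3.2. The Greenberg–Wiles formula

A *Selmer structure* $\mathcal L$ is a family of subspaces $\mathcal L_v\subseteq V(\mathbb Q_v)$, almost all equal to the subspace of unramified classes. Let $\mathrm{Sel}_{\mathcal L}$ be the group of $x\in V(\mathbb Q)$ which lie in $\mathcal L_v$ at every place $v$. The module $E_d[2]$ is self-dual and has trivial Galois action, so the Greenberg–Wiles formula [NSW08, Theorem 8.7.9] reads
$$\dim \mathrm{Sel}_{\mathcal L}-\dim \mathrm{Sel}_{\mathcal L^\perp}=\sum_v(\dim\mathcal L_v-2).\tag{3.1}$$

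## 4. 2-Selmer groups over the quadratic field

The results of this section are due to Kramer [Kra81] and, in this form, to Morgan–Paterson.

**Definition 4.1.** For each place $v$, define subspaces of $V(\mathbb Q_v)$ by
$$\mathscr C_{d,v}=\mathrm{cor}\,\mathscr S_d(K_w),\qquad \mathscr F_{d,v}=\mathrm{res}^{-1}\mathscr S_d(K_w).$$

By (L1) and (L2) these are orthogonal complements. Since $\mathrm{Nm}\,E_d(K_w)$ contains $2E_d(\mathbb Q_v)$, the space $\mathscr C_{d,v}$ has codimension $i_v(d)$ in $\mathscr S_d(\mathbb Q_v)$. The next lemma shows in particular that $\mathscr C_d$ and $\mathscr F_d$ are Selmer structures.

**Lemma 4.2.** *Let $p\nmid N$.*

1. *If $p\nmid d$, then $\mathscr C_{d,p}$ consists of the triples of units, and $i_p(d)=0$.*
2. *If $p\mid d$ is split, then $\mathscr C_{d,p}$ consists of the four distinct classes $\delta(P_i)$, and $i_p(d)=0$.*
3. *If $p\mid d$ is inert, then $\mathscr C_{d,p}$ is trivial, and $i_p(d)=2$.*

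*Proof.* The extension $K_w/\mathbb Q_p$ is unramified, so its norm is surjective on units. With (L3) this gives (1).

Suppose $p\mid d$. By (2.2), for $i\ne0$ the class $\delta(P_i)$ has odd valuation in exactly the two coordinates $j\neq i$. This holds over both $\mathbb Q_p$ and $K_w$. Over either field the four classes $\delta(P_i)$ are therefore distinct, and by (L3) they fill the Kummer image. If $p$ is split then $K_w=\mathbb Q_p$, giving (2). If $p$ is inert then $\mathrm{Nm}\,P_i=2P_i=O$, giving (3). ∎

**Proposition 4.3.** *If $\mathrm{Sel}_{\mathscr C_d}$ is trivial, then $G$ acts trivially on $\mathrm{Sel}^2(E_d/K)$, and this group has dimension $g(d)-2$.*

*Proof.* The global norm is the product of the local norms, so corestriction maps $\mathrm{Sel}^2(E_d/K)$ into $\mathrm{Sel}_{\mathscr C_d}$. Hence each coordinate $y\in K^\times$ of an element of $\mathrm{Sel}^2(E_d/K)$ has norm $c^2$ for some $c\in\mathbb Q^\times$. By Hilbert's Theorem 90 we have $y=cu/\bar u$ with $u\in K^\times$. Modulo squares, this is the rational number $cu\bar u$.

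Thus $\mathrm{Sel}^2(E_d/K)$ lies in the image of $\mathrm{res}\colon V(\mathbb Q)\to V(K)$, and $G$ acts trivially on it. Its preimage is $\mathrm{Sel}_{\mathscr F_d}$. The kernel of $\mathrm{res}$ consists of the four elements of $V(\mathbb Q)$ with entries in $\{1,\theta\}$. Hence
$$\dim\mathrm{Sel}^2(E_d/K)=\dim \mathrm{Sel}_{\mathscr F_d}-2.$$
Taking orthogonal complements gives $\dim\mathscr F_{d,v}=\dim\mathscr S_d(\mathbb Q_v)+i_v(d)$. Apply (3.1) to $\mathscr F_d$ and to the self-dual structure $\mathscr S_d$, and subtract. The result is $\dim\mathrm{Sel}_{\mathscr F_d}=g(d)$. ∎

## 5. The distribution of $g(d)$

Call a real function $Z$ on a set of integers *asymptotically normal* if, for every $z$, the condition $Z\le z$ has relative density $\Phi(z)$. Since $\Phi$ is continuous, this property survives replacing $Z$ by $(1+o(1))Z+o(1)$. Expressions involving $\log\log|n|$ may be given any value for $|n|\le2$.

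**Proposition 5.1.** *The function $(g(d)-\log\log|d|)/\sqrt{2\log\log|d|}$ is asymptotically normal on the squarefree integers.*

*Proof.* Let $f(n)$ count the inert primes dividing $n$. Since $i_v(d)\le\dim V(\mathbb Q_v)\le 6$, Lemma 4.2 gives $g(d)=2f(|d|)+O(1)$.

The Erdős–Kac theorem [EK40] applies to any real strongly additive function with $|f(p)|\le1$ and $B(n)=\sum_{p\le n}f(p)^2/p\to\infty$. It says that $(f(n)-\sum_{p\le n}f(p)/p)/\sqrt{B(n)}$ is asymptotically normal on the positive integers. By (2.1), so is
$$Z(n)=\frac{2f(n)-\log\log n}{\sqrt{2\log\log n}}.$$
To pass to squarefree integers, write
$$\frac1X\sum_{\substack{n\le X\\ Z(n)\le z}}\mu^2(n)=\sum_{k\ge1}\frac{\mu(k)}{k^2}\cdot\frac{\#\{m\le X/k^2: Z(k^2m)\le z\}}{X/k^2}.$$
For fixed $k$ we have $Z(k^2m)=(1+o(1))Z(m)+o(1)$, so the last fraction tends to $\Phi(z)$. It is always at most $1$. By dominated convergence the sum tends to $\frac6{\pi^2}\Phi(z)$, as required. ∎

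## 6. Main results

The following theorem strengthens [MP22, Theorems 6.1 and 8.2]. It is proved in §7 and §8.

**Theorem 6.1.** *For $X\ge2$,*
$$\sum_{|d|\le X}\big(\#\mathrm{Sel}_{\mathscr C_d}-1\big)\ll X(\log X)^{-1/4}.$$

**Corollary 6.2.** *The conclusions of Proposition 4.3 hold for all but $O(X(\log X)^{-1/4})$ squarefree $d$ with $|d|\le X$.*

*Proof.* Each $d$ with $\mathrm{Sel}_{\mathscr C_d}$ non-trivial contributes at least $1$ to the sum in Theorem 6.1. ∎

**Corollary 6.3.** *The function $(\dim\mathrm{Sel}^2(E_d/K)-\log\log|d|)/\sqrt{2\log\log|d|}$ is asymptotically normal on the squarefree integers.*

*Proof.* Outside a set of density zero, it differs by $o(1)$ from the function in Proposition 5.1. ∎

**Remark 6.4.** The results of [MP22, §6] on Mordell–Weil groups, Shafarevich–Tate groups and Weil restrictions rely on §§7–8 of that paper only through the vanishing theorem. Theorem 6.1 can be used in its place.

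## 7. Explicit local conditions

**Notation 7.1.** Let $x$ be a non-trivial element of $\mathrm{Sel}_{\mathscr C_d}$. By Lemma 4.2, at each prime $p\mid d$ with $p\nmid N$ there is a unique $i\in\{0,1,2,3\}$ such that $x=\delta(P_i)$ in $V(\mathbb Q_p)$. Let $n_i$ be the product of the primes with index $i$. The $n_i$ are positive, pairwise coprime and coprime to $N$.

Represent the coordinates of $x$ by squarefree integers. Comparing valuations by means of Lemma 4.2(1) and (2.2), we find
$$d=b_0n_0n_1n_2n_3,\qquad (x_1,x_2,x_3)=(b_1n_2n_3,\ b_2n_1n_3,\ b_3n_1n_2),\tag{7.2}$$
where $b_0,\dots,b_3$ are divisors of $N$, of either sign. For each $\mathbf b=(b_0,\dots,b_3)$, let $\mathcal N_{\mathbf b}$ be the set of vectors $\mathbf n=(n_0,\dots,n_3)$ which arise with this $\mathbf b$ from some pair $(d,x)$.

There are $O(1)$ choices of $\mathbf b$, and $(\mathbf b,\mathbf n)$ determines $(d,x)$.

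**Lemma 7.3.** *Let $\mathbf n\in\mathcal N_{\mathbf b}$ and $p\mid n_i$.*

1. *If $i\neq0$, then $p$ is split. If $i=0$, then $x_1,x_2,x_3$ are non-zero squares modulo $p$.*
2. *For $j,l\ne i$, the symbol $\left(\frac{n_jn_l}{p}\right)$ is determined by $\mathbf b$, $p$ and the indices $i,j,l$.*

*Proof.* If $i=0$ then $x$ is trivial in $V(\mathbb Q_p)$, and both claims follow from (7.2).

Otherwise we may assume by symmetry that $i=1$. As $x$ is non-trivial in $V(\mathbb Q_p)$, Lemma 4.2(3) shows that $p$ is split. For $j=2,3$, the product $x_j\cdot d(a_1-a_j)$ is a square in $\mathbb Q_p$ by (2.2). By (7.2) this says
$$\left(\frac{n_0n_j}{p}\right)=\left(\frac{b_0b_j(a_1-a_j)}{p}\right).$$
Multiplying these two equations determines $\left(\frac{n_2n_3}{p}\right)$. ∎

## 8. Proof of Theorem 6.1

### 8.1. Reduction to boxes

**Proposition 8.1.** *Fix $\mathbf b$, and let $(m_1,m_2,m_3,m_4)$ denote the variables $n_0,n_1,n_2,n_3$ in any fixed order. For integers $1\le t_1\le t_2\le t_3\le t_4$,*
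$$\#\{\mathbf n\in\mathcal N_{\mathbf b}: m_k\le 2^{t_k}\text{ for all }k\}\ll \frac{2^{t_1+t_2+t_3+t_4}}{t_1^{7/8}\,t_2^{5/4}\,t_3^{3/4}\,t_4^{1/2}}.$$

*Proof of Theorem 6.1 assuming Proposition 8.1.* It suffices to count the $\mathbf n\in\mathcal N_{\mathbf b}$ with $n_0n_1n_2n_3\le X$, for fixed $\mathbf b$. We may also fix an ordering and assume $m_1\le\dots\le m_4$.

Define $t_k$ by $2^{t_k-1}\le m_k<2^{t_k}$, and put $s=t_1+\dots+t_4$. Then $s\le\log_2X+4$ and $t_4\ge s/4$. The vectors with a given $s$ therefore number
$$\ll 2^s s^{-1/2}\sum_{t_3\le s}t_3^{-3/4}\sum_{t_2\ge1}t_2^{-5/4}\sum_{t_1\le t_2}t_1^{-7/8}\ \ll\ 2^ss^{-1/4}\sum_{t_2\ge1}t_2^{-9/8}\ \ll\ 2^ss^{-1/4}.$$
Summing over $s$ gives $O(X(\log X)^{-1/4})$. ∎

### 8.2. A sieve for boxes with unequal sides

In the following lemma, the primes of the $k$-th range sieve the variables $m_k,\dots,m_4$, with the shorter variables held fixed.

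**Lemma 8.2.** *There is an absolute constant $\eta>0$ with the following property. Let $2\le M_1\le\dots\le M_4$, put $M_0=1$, and let*
$$\mathcal P_k=\{p: M_{k-1}^\eta<p\le M_k^\eta\}\qquad(1\le k\le4).$$
*For each $k$, each $p\in\mathcal P_k$ and each $\mathbf m\in\mathbb Z^4$, let $\Omega_p(\mathbf m)$ be a proper subset of $\mathbb F_p^{5-k}$ which depends only on $m_1,\dots,m_{k-1}$ and has density $\nu_p(\mathbf m)\le4/p$.*

*Let $\mathcal A$ be a set of integer points in $\prod_k[1,M_k]$. Suppose that $(m_k,\dots,m_4)\bmod p$ lies outside $\Omega_p(\mathbf m)$ whenever $\mathbf m\in\mathcal A$ and $p\in\mathcal P_k$. Then*
$$\sum_{\mathbf m\in\mathcal A}\exp\Big(\sum_{p\le M_4^\eta}\nu_p(\mathbf m)\Big)\ll M_1M_2M_3M_4.$$

*Proof.* **Step 1: a probability measure.** The function $\phi(t)=(\sin(\pi t)/\pi t)^2$ has Fourier transform $\max(0,1-|\xi|)$. By Poisson summation,
$$\sum_{m\equiv a\ (\mathrm{mod}\ q)}\frac1{2M_k}\,\phi\Big(\frac m{2M_k}\Big)=\frac1q\qquad(a\in\mathbb Z,\ 1\le q\le M_k).$$
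Let $m_1,\dots,m_4$ be independent random integers, where $m_k$ takes the value $m$ with probability $\phi(m/2M_k)/2M_k$. Then $(m_k,\dots,m_4)$ is exactly uniform modulo every $q\le M_k$. As $\phi\ge4/\pi^2$ on $[0,\frac12]$, each point of $\mathcal A$ has probability $\gg(M_1M_2M_3M_4)^{-1}$.

**Step 2: the weights.** For $p\in\mathcal P_k$, define functions of $\mathbf m$ by
$$h_p=\frac{\nu_p}{1-\nu_p},\qquad Y_p=\begin{cases}-1&\text{if }(m_k,\dots,m_4)\bmod p\in\Omega_p,\\ h_p&\text{otherwise.}\end{cases}$$
If $m_1,\dots,m_{k-1}$ are fixed and $(m_k,\dots,m_4)$ is uniform modulo $p$, then $Y_p$ has mean $0$ and mean square $h_p$. Extend $h$ and $Y$ multiplicatively to squarefree indices.

Let $\mathcal Q_k$ be the set of squarefree $q\le M_k^{1/8}$, including $q=1$, whose prime factors all lie in $\mathcal P_k$. Put
$$H_k=\sum_{q\in\mathcal Q_k}h_q,\qquad \Lambda_k=\frac1{H_k}\Big(\sum_{q\in\mathcal Q_k}Y_q\Big)^2.$$
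We claim that $\mathbb E(\Lambda_1\cdots\Lambda_k)=\mathbb E(\Lambda_1\cdots\Lambda_{k-1})$ for $1\le k\le4$.

Condition on $m_1,\dots,m_{k-1}$. This fixes $H_1,\dots,H_k$, and makes each $Y_p$ with $p\le M_k^\eta$ a function of $(m_k,\dots,m_4)\bmod p$. Then $\Lambda_1\cdots\Lambda_{k-1}$ is a linear combination of products
$$U=\prod_{j<k}Y_{q_j}Y_{q_j'}\qquad(q_j,q_j'\in\mathcal Q_j).$$
Such a product has period $r=\prod_{j<k} q_jq_j'\le M_k^{3/4}$. For $q,q'\in\mathcal Q_k$ we have $\gcd(r,qq')=1$ and $rqq'\le M_k$. By Step 1 and the Chinese remainder theorem, the conditional expectations satisfy
$$\mathbb E(UY_qY_{q'})=\begin{cases}h_q\,\mathbb E(U)&\text{if }q=q',\\0&\text{otherwise.}\end{cases}$$
Summing over $q$ and $q'$ gives $\mathbb E(U\Lambda_k)=\mathbb E(U)$, and the claim follows.

Hence $\mathbb E(\Lambda_1\Lambda_2\Lambda_3\Lambda_4)=1$. Each $\Lambda_k$ is non-negative, and equals $H_k$ on $\mathcal A$. Therefore
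$$\sum_{\mathbf m\in\mathcal A}H_1H_2H_3H_4\ll M_1M_2M_3M_4.\tag{8.3}$$

**Step 3: the size of $H_k$.** Let $q$ now run over all squarefree products of primes in $\mathcal P_k$, and put $T_k=\sum_qh_q=\prod_{p\in\mathcal P_k}(1-\nu_p)^{-1}$. Since $h_p/(1+h_p)=\nu_p\le4/p$, Mertens' estimate gives
$$(T_k-H_k)\frac{\log M_k}8\le\sum_qh_q\log q=T_k\sum_{p\in\mathcal P_k}\nu_p\log p\le C\eta\,T_k\log M_k,$$
with $C$ absolute. Take $\eta=1/(16C)$. Then $H_k\ge\frac12T_k\ge\frac12\exp(\sum_{p\in\mathcal P_k}\nu_p)$, and the lemma follows from (8.3). ∎

### 8.3. A one-sided bound for primes

For the last range of primes we need the following well-known estimate. It is only an upper bound, so exceptional zeros play no role.

**Lemma 8.4.** *Let $\chi$ be a real primitive character of conductor $q>1$, and let $3\le y\le z$. Then, with $C$ absolute,*
$$\sum_{y<p\le z}\frac{\chi(p)}p\le C\Big(1+\frac{\log q}{\log y}\Big).$$

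*Proof.* Put $\sigma_y=1+1/\log y$. By Mertens' estimates, $\sum_{p\le y}(p^{-1}-p^{-\sigma_y})$ and $\sum_{p>y}p^{-\sigma_y}$ are bounded. The Euler product thus gives $\log L(\sigma_y,\chi)=\sum_{p\le y}\chi(p)/p+O(1)$, and likewise for $z$. So the sum in question equals
$$\int_{\sigma_z}^{\sigma_y}-\frac{L'}{L}(\sigma,\chi)\,d\sigma+O(1).$$
For $1<\sigma\le2$ the integrand is at most an absolute constant times $\log q$; see [Dav00, Chapter 14]. (This is the partial fraction expansion of $L'/L$ with the terms from the zeros discarded by positivity.) The interval has length at most $1/\log y$. ∎

### 8.4. Applying the sieve

*Proof of Proposition 8.1.* Put $M_k=2^{t_k}$ for $1\le k\le 4$, and let $\mathcal A$ be the set of vectors $\mathbf m$ to be counted.

Let $p\in\mathcal P_k$, and fix integers $m_1,\dots,m_{k-1}$. Say that a vector in $\mathbb F_p^{5-k}$ *occurs* if it is the reduction of the last $5-k$ coordinates of a point of $\mathcal A$ beginning with $m_1,\dots,m_{k-1}$. Let $\Omega_p$ be the set of vectors which have exactly one zero coordinate and do not occur. This is a proper subset of density at most $4/p$, so Lemma 8.2 applies. It remains to bound $\nu_p=\nu_p(\mathbf m)$ from below for $\mathbf m\in\mathcal A$.

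**The ranges $k=1,2,3$.** Let $p\nmid N$, and consider the $(p-1)^{4-k}$ vectors whose only zero is in a given position. By Lemma 7.3(2), the proportion of these which occur is at most $\rho_k$, where
$$\rho_1=\tfrac14,\qquad\rho_2=\tfrac14,\qquad\rho_3=\tfrac12.$$
Indeed, for $k=1$ the Legendre symbols of the three non-zero coordinates are determined up to a common sign. For $k=2,3$, if any such vector occurs then $p\nmid m_1$, and the symbols of all $4-k$ non-zero coordinates are determined by that of $m_1$.

If $p$ is inert, Lemma 7.3(1) shows further that no such vector occurs unless the zero is in the position of $n_0$. Adding over the $5-k$ positions, we obtain
$$p\,\nu_p\ge\Big(1-\frac1p\Big)^{4-k}\times\begin{cases}(5-k)(1-\rho_k)&\text{if $p$ is split},\\ 5-k-\rho_k&\text{if $p$ is inert}.\end{cases}$$
The two constants on the right, and their mean $\kappa_k$, are as follows.

| $k$ | split | inert | $\kappa_k$ |
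|:-:|:-:|:-:|:-:|
| $1$ | $3$ | $15/4$ | $27/8$ |
| $2$ | $9/4$ | $11/4$ | $5/2$ |
| $3$ | $1$ | $3/2$ | $5/4$ |

With the convention $t_0=1$, it follows from (2.1) that
$$\sum_{p\in\mathcal P_k}\nu_p\ge\kappa_k\log\frac{t_k}{t_{k-1}}-O(1)\qquad(k=1,2,3).\tag{8.5}$$

**The range $k=4$.** If $m_4$ is one of the variables $n_1,n_2,n_3$, put $c=\theta$. If it is $n_0$, then $m_1,m_2,m_3$ determine the non-trivial element $x$ through (7.2), and we let $c$ be the first coordinate of $x$ different from $1$. In both cases $c\neq1$ is squarefree, depends only on $m_1,m_2,m_3$, and satisfies $|c|\le NM_3^2$.

Let $\chi$ be the character of $\mathbb Q(\sqrt c)$, whose conductor $q$ is at most $4NM_3^2$. By Lemma 7.3(1), the residue $0$ can occur modulo $p$ only if $\chi(p)=1$. Hence $\nu_p\ge(1-\chi(p))/(2p)$ for all $p\in\mathcal P_4$. Apply Lemma 8.4 with $y=\max(3,M_3^\eta)$ and $z=\max(3,M_4^\eta)$. Since $\log q\ll t_3\ll\log y$, we get
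$$\sum_{p\in\mathcal P_4}\nu_p\ge\frac12\log\frac{t_4}{t_3}-O(1).\tag{8.6}$$

By (8.5) and (8.6), uniformly for $\mathbf m\in\mathcal A$,
$$\exp\Big(\sum_{p\le M_4^\eta}\nu_p\Big)\gg t_1^{27/8}\Big(\frac{t_2}{t_1}\Big)^{5/2}\Big(\frac{t_3}{t_2}\Big)^{5/4}\Big(\frac{t_4}{t_3}\Big)^{1/2}=t_1^{7/8}\,t_2^{5/4}\,t_3^{3/4}\,t_4^{1/2}.$$
Lemma 8.2 now gives the required bound for $\#\mathcal A$. ∎

This completes the proof of Theorem 6.1, and hence of Theorems 1.1 and 1.3.
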